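\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Cb}{{\mathbb C}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[Preduals of noncommutative Lipschitz spaces]
      {The unique predual problem for noncommutative Lipschitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Von Neumann algebras and Lipschitz spaces both have unique preduals. Their
common generalization is the space $\Lip(D)$ of elements of a von Neumann
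algebra whose commutator with a self-adjoint operator $D$ is bounded.
We show that its predual is strongly unique, in every equivalent dual norm,
under a smoothing condition which holds for every action of a Lie group on a
von Neumann algebra.

In general uniqueness fails. For one spectral triple, $\Lip(D)$ has both a
separable and a nonseparable predual. For another, which defines a compact
quantum metric space, $\Lip_0(D)$ has continuum many pairwise nonisometric
preduals.
\end{abstract}

\maketitle

\section{Noncommutative Lipschitz spaces}

Let $M \subseteq B(H)$ be a von Neumann algebra and let $D$ be a possibly
unbounded self-adjoint operator on $H$. An operator $x \in B(H)$ is
{\it Lipschitz} if $t \mapsto e^{itD}xe^{-itD}$ is a Lipschitz function from
$\Rb$ into $B(H)$. Equivalently, $x$ preserves the domain of $D$ and $i[D,x]$
extends to a bounded operator $\delta(x)$. The Lipschitz number of the function
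is then
$$L(x) = \|\delta(x)\|.$$
The Lipschitz operators form a $*$-algebra which is closed under inverses, and
$\delta$ is a $*$-derivation with ultraweakly closed graph
\cite[Chapter 3]{BR}. Let $\Lip(D)$ be the real Banach space of self-adjoint
Lipschitz elements of $M$, with the norm $\|x\|_L = \max(\|x\|, L(x))$. We call
$(M,H,D)$ a {\it triple} if $\Lip(D)$ is ultraweakly dense in $M_{sa}$, and a
{\it spectral triple} if in addition $D$ has compact resolvent.

A triple has {\it finite diameter} if $L$ induces a complete norm on
$\Lip(D)/\Rb 1$. We write $\Lip_0(D)$ for the resulting Banach space. The triple
is {\it compact} if, moreover, the unit ball $[\Lip(D)]_1$ is norm compact in
$M$. In this case Connes' metric \cite{C} defines a compact quantum metric space
in the sense of Rieffel \cite{R}.

When $D = 0$ we have $\Lip(D) = M_{sa}$. At the other extreme, let $(X,\rho)$ be
a metric space. For each pair $p \neq q$, represent $f \in l^\infty(X)$ on
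$\Cb^2$ by ${\rm diag}(f(p),f(q))$, and let $D_{pq}$ be $\rho(p,q)^{-1}$ times
the flip. For the direct sum of these {\it two-point triples}, $\Lip(D)$ is the
usual space $\Lip(X)$, and if $X$ is bounded then $\Lip_0(D)$ is $\Lip_0(X)$.
Adding a different scalar to each summand of $D$ does not change any commutator.
So a countable direct sum of finite-dimensional triples can always be made into
a spectral triple with the same seminorm, and indeed into one which is
$p$-summable for all $p > 0$.

By a {\it predual} of a Banach space $Z$ we mean a closed subspace
$W \subseteq Z^*$ such that the natural map $Z \to W^*$ is a surjective
isometry. One predual cannot properly contain another. The predual is
{\it unique} if all such $W$ are isometric, and {\it strongly unique} if there
is only one such $W$. The map $x \mapsto (x,\delta(x))$ identifies $Z = \Lip(D)$
with an ultraweakly closed subspace of $B(H)_{sa} \oplus_\infty B(H)_{sa}$, and
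this gives it a {\it standard predual} $Z_*$. On bounded sets the resulting
weak* topology is the ultraweak topology of $M$. The standard predual of
$\Lip_0(D)$ is the annihilator of $1$ in $Z_*$. A {\it dual norm} on either
space will mean an equivalent norm whose unit ball is closed in the standard
weak* topology.

Sakai \cite{S} proved that von Neumann algebras have strongly unique preduals.
Weaver \cite{W2} adapted the argument to $\Lip(X)$. His proof for $\Lip_0$
spaces had a gap. Aliaga and Vico \cite{AV} then treated finite-dimensional
convex sets, and the problem has now been solved in full by Aliaga, C\'uth, and
Vico.

\begin{theo}\label{acv}
(\cite[Theorem 1.1]{ACV}) For every pointed metric space $X$, the space
$\Lip_0(X)$ has a strongly unique predual.
\end{theo}

Domains of ultraweakly closed derivations were proposed as noncommutative
Lipschitz algebras in \cite{W1}. The three theorems just mentioned suggest that
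all of these have unique preduals. I have not found any earlier work on this
question. The known proofs for Lipschitz spaces use lattice operations or
paths, and neither is available here.

In this paper I show that uniqueness does hold for a wide class of
noncommutative manifolds, and that there it survives every dual renorming
(Theorem \ref{main}). This class includes the quantum tori, the quantum
Euclidean spaces, and all other Lie group actions. I then show that for
general spectral triples the analogs of Weaver's theorem and of Theorem
\ref{acv} are both false (Theorems \ref{boolean} and \ref{cube}).

\section{Gradient estimates}

Throughout this section $Z = \Lip(D)$. In the following definition $\Gamma(x)$
plays the role of $|\nabla x|^2$ and the $P_k$ play the role of mollifiers. A
map is {\it quadratic} if it is the diagonal of a symmetric real bilinear map.

\begin{defi}\label{reg}
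A triple is {\it regularizable} if there are a quadratic map
$\Gamma: Z \to M^+$, a sequence of normal unital positive maps $P_k: M \to M$
with $P_k(M_{sa}) \subseteq Z$, and a constant $C$, such that for all $x \in Z$
\begin{itemize}
\item[(i)] $\|\Gamma(x)\| \leq C L(x)^2$, and
$\|a\delta(x)a\|^2 \leq C\|a\Gamma(x)a\|$ for all $a \in M$ with
$0 \leq a \leq 1$;
\item[(ii)] $\Gamma(P_kx) \leq C P_k\Gamma(x)$ for all $k$;
\item[(iii)] $\|P_kx - x\| \to 0$, uniformly for $x \in [Z]_1$;
\item[(iv)] $\|P_kP_jx - P_jx\|_L \to 0$ as $k \to \infty$, for each $j$.
\end{itemize}
\end{defi}

By the closed graph theorem, each $P_k$ is bounded from $M_{sa}$ into $Z$. By
(i) and (ii), $L(P_kx)^2 \leq C^3L(x)^2$, so the $P_k$ are uniformly bounded on
$Z$.

We start with a way of recognizing limits which do not depend on the predual.
A real function on a compact Hausdorff space is {\it fragmented} if, for each
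$\epsilon > 0$, every nonempty subset has a nonempty relatively open part on
which the function oscillates by less than $\epsilon$. The fragmented functions
form a uniformly closed vector space. It contains the bounded semicontinuous
functions and, by Baire's theorem, the pointwise limits of sequences of
continuous functions.

If $\theta: S' \to S$ is a continuous surjection between compact Hausdorff
spaces, then $u$ is fragmented on $S$ if and only if $u \circ \theta$ is
fragmented on $S'$. One direction is immediate. For the other it is enough to
test closed sets $T \subseteq S$. Take a minimal closed $T'$ with
$\theta(T') = T$, and a nonempty relatively open $U \subseteq T'$ on which
$u \circ \theta$ has small oscillation. Then
$T \setminus \theta(T' \setminus U)$ is nonempty, open in $T$, and contained in
$\theta(U)$.

Call an element of a bidual $Y^{**}$ fragmented if it is fragmented on the
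weak* compact set $[Y^*]_1$. This property is unaffected by renorming. If $T$ is
a bounded operator and $u$ is fragmented, then so is $T^{**}u$. By the last
paragraph, the converse holds when $T$ is bounded below. For a predual $W$ of
$Y$, let $\pi_W: Y^{**} \to W^* = Y$ be the restriction map. The idea of the
next two lemmas is due to Godefroy and Talagrand \cite{GT}; see also \cite{G}.

\begin{lemma}\label{frag}
If $W$ and $W'$ are preduals of a Banach space $Y$ and $u \in Y^{**}$ is
fragmented, then $\pi_Wu = \pi_{W'}u$.
\end{lemma}

\begin{proof}
The fragmented functions $u - \pi_Wu$ and $u - \pi_{W'}u$ vanish on $[W]_1$ and
$[W']_1$ respectively, and both of these sets are weak* dense in $[Y^*]_1$. So
every nonempty open subset of $[Y^*]_1$ contains a smaller one on which both
functions have modulus less than $\epsilon$. The continuous function
$\pi_Wu - \pi_{W'}u$ is therefore bounded by $2\epsilon$ on a dense set, for
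every $\epsilon > 0$.
\end{proof}

For the next two lemmas, fix a dual norm on $Z$, a predual $W$ for that norm,
and $\phi \in W$. Write $\pi = \pi_{Z_*}$. By Lemma \ref{frag},
\begin{equation}\label{transfer}
u(\phi) = \phi(\pi u) \qquad \mbox{for every fragmented } u \in Z^{**}.
\end{equation}
This is all we will use about $\phi$, so in the proofs we can work with the
norm $\|\cdot\|_L$.

\begin{lemma}\label{normal}
If $P: M \to M$ is a normal positive map with $P(M_{sa}) \subseteq Z$, then
$\phi \circ P$ is a normal functional on $M_{sa}$.
\end{lemma}

\begin{proof}
Let $(a_\lambda)$ be a bounded net in $M_{sa}$ which increases to $a$, and let
$v$ be its weak* limit in $M_{sa}^{**}$. Then $v$ is lower semicontinuous on the
set $S$ of positive functionals of norm at most $1$. So
$(\psi_1,\psi_2) \mapsto v(\psi_1) - v(\psi_2)$ is fragmented on $S \times S$.
Hence $v$ is fragmented on $S - S$, which contains $[M_{sa}^*]_1$. Now
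$\pi P^{**}v = Pa$, and so (\ref{transfer}) gives
$\phi(Pa_\lambda) \to \phi(Pa)$. Thus $\phi \circ P$ is completely additive on
projections, which implies that it is normal \cite[Corollary III.3.11]{Tak}.
\end{proof}

Let $N$ be the von Neumann algebra $B(H)^{**}$ and let $\iota: Z \to B(H)_{sa}$
be the inclusion. We keep the names $\iota$ and $\delta$ for their second
adjoints, which map $Z^{**}$ into $N_{sa}$. Put
$$\Xi = \{\xi \in Z^{**}: \iota\xi = 0\}.$$
Then $\pi$ vanishes on $\Xi$, because the normal functionals on $M$ separate the
points of $Z$. Also $\delta$ is isometric on the weak* closed space $\Xi$, so
$\delta(\Xi)$ is ultraweakly closed in $N$.

For $a \in Z$ the map $x \mapsto axa$ is bounded on $Z$, and
$\delta(axa) = \delta(a)xa + a\delta(x)a + ax\delta(a)$. Passing to second
adjoints, we find that
\begin{equation}\label{module}
a\,\delta(\Xi)\,a \subseteq \delta(\Xi).
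\end{equation}
Since $\delta(\Xi)$ is closed, (\ref{module}) remains true when $a$ is the limit
in $N$ of a decreasing sequence of positive elements of $Z$. No bound on their
Lipschitz numbers is needed. This lets us cut an element of $\Xi$ down until it
is fragmented, in the manner of Egorov's theorem. The use of approximate
invariance under multiplication goes back to Bourgain's work on $C^1$ functions
\cite{B}.

Assume now that the triple is regularizable, and let
$$\Sc = \{x \in Z: \|P_kx - x\|_L \to 0\}.$$
By (iv), this subspace contains $P_j(Z)$ for every $j$.

\begin{lemma}\label{key}
Let $z \in Z$, and let $(x_n) \subseteq \Sc$ be a $\|\cdot\|_L$-bounded sequence
with $\|x_n - z\| \to 0$. Then $\phi(x_n) \to \phi(z)$.
\end{lemma}

\begin{proof}
We may assume that $\phi(x_n - z)$ converges to some $c$, and we must show that
$c = 0$. By the Hahn-Banach theorem,
$\phi = \omega_0 \circ \iota + \omega \circ \delta$ for some hermitian
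functionals $\omega_0$ and $\omega$ on $B(H)$. Let $\mu = \omega^+ + \omega^-$.
We regard all of these as normal functionals on $N$.

Fix a free ultrafilter $\Uc$ on $\Nb$ and put
$q(x)^2 = \lim_{\Uc} \mu(P_k\Gamma(x))$. Then $q$ is a bounded seminorm on $Z$
which comes from a semi-inner product. The parallelogram law, (i), and (ii) give
$$\Gamma(x) \leq 2\Gamma(P_kx) + 2\Gamma(x - P_kx)
\leq 2CP_k\Gamma(x) + 2CL(x - P_kx)^2 \cdot 1.$$
The right side is a positive element of $Z$. If $x \in \Sc$, its value under
$\mu$ tends to $2Cq(x)^2$ along $\Uc$.

The sequence $(x_n)$ is bounded in the Hilbert space defined by $q$. So there
are $y_n \in {\rm conv}\{x_m: m \geq n\}$ with
$2Cq(y_{n+1} - y_n)^2 < 8^{-n}$ for all $n \geq 1$. By the last paragraph we can
find positive $a_n \in Z$ such that
$$\Gamma(y_{n+1} - y_n) \leq a_n \qquad{\rm and}\qquad \mu(a_n) \leq 8^{-n}.$$
Let $\xi$ be a weak* cluster point of $(y_n - z)$ in $Z^{**}$. Then
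$\xi \in \Xi$ and $\xi(\phi) = c$.

Given $\epsilon > 0$, define
$$g_m = \Big(1 + \epsilon\sum_{n=1}^m 4^na_n\Big)^{-1} \in Z.$$
These elements decrease to some $g \in N$ with $0 \leq g \leq 1$. Since
$1 - g_m \leq \epsilon\sum_{n \leq m} 4^na_n$, we have
$\mu(1 - g) \leq \epsilon$. For $m \geq n$ we have
$a_n \leq \epsilon^{-1}4^{-n}g_m^{-1}$, and hence
$\|g_ma_ng_m\| \leq \epsilon^{-1}4^{-n}$. Applying (i) and letting
$m \to \infty$ yields
$$\|g\,\delta(y_{n+1} - y_n)\,g\| \leq (C/\epsilon)^{1/2}\,2^{-n}.$$
So $g\delta(y_n - z)g$ converges in norm, and its limit must be
$g\delta(\xi)g$. Each $g\delta(y_n - z)g$ is the weak* limit of the sequence
$(g_m\delta(y_n - z)g_m)_m$, which lies in $B(H)_{sa}$. It is therefore
fragmented, and it follows that $g\delta(\xi)g$ is fragmented too.

By (\ref{module}) there is $\xi' \in \Xi$ with $\delta(\xi') = g\delta(\xi)g$.
Since $(\iota,\delta)$ is an isometric embedding and $\iota\xi' = 0$, the
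element $\xi'$ is fragmented. So $\xi'(\phi) = \phi(\pi\xi') = 0$ by
(\ref{transfer}). Put $b = \delta(\xi)$. The Cauchy-Schwarz inequality gives
$$|c| = |\omega(b - gbg)| = |\omega((1-g)b + gb(1-g))|
\leq 2\|b\|(\|\mu\|\epsilon)^{1/2}.$$
Neither $b$ nor $\mu$ depends on $\epsilon$, so $c = 0$.
\end{proof}

\begin{theo}\label{main}
Let $(M,H,D)$ be a regularizable triple. Then $\Lip(D)$ has a strongly unique
predual in every dual norm. If the triple has finite diameter, the same is true
of $\Lip_0(D)$.
\end{theo}

\begin{proof}
Let $W$ and $\phi$ be as above. We claim that $\phi \circ P_k \to \phi$ in the
norm of $Z^*$. If not, then for some $c > 0$ and infinitely many $k$ there is
$z_k \in [Z]_1$ with $\phi(z_k - P_kz_k) > c$. By (iii) and Lemma \ref{key},
$\phi(P_jz_k) \to \phi(z_k)$ as $j \to \infty$. So for a suitable $j \geq k$ the
element $x_k = P_jz_k - P_kz_k$ satisfies $\phi(x_k) > c$. But the $x_k$ form a
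bounded sequence in $\Sc$, and $\|x_k\| \to 0$ by (iii). This contradicts Lemma
\ref{key} with $z = 0$, and proves the claim.

By Lemma \ref{normal}, each $\phi \circ P_k$ belongs to $Z_*$. Hence
$\phi \in Z_*$. This shows that $W \subseteq Z_*$, and so $W = Z_*$.

Now suppose $\|\cdot\|'$ is a dual norm on $\Lip_0(D)$ and $V$ is a predual for
it. Choose a normal state $\psi$ on $M$. Then $\max(\|x + \Rb 1\|', |\psi(x)|)$
is a dual norm on $Z$ for which $V + \Rb\psi$ is a predual. So $V + \Rb\psi =
Z_*$, and $V$ is the annihilator of $1$ in $Z_*$.
\end{proof}

The theorem also holds for complex scalars. As a real space, $Z + iZ$ is the
Lipschitz space of the direct sum of two copies of the triple, which is again
regularizable, and the real parts of the elements of a complex predual form a
real predual. Taking $D = 0$, $\Gamma = 0$, and $P_k = {\rm id}$ then recovers
Sakai's theorem.

\begin{coro}\label{lie}
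Let $\alpha$ be an ultraweakly continuous action of a Lie group $G$ on a von
Neumann algebra $M$, and let $\delta_1, \ldots, \delta_d$ be the generators
associated to a basis $X_1, \ldots, X_d$ of its Lie algebra. Then
$\bigcap_j {\rm dom}(\delta_j)$ has a strongly unique predual in the norm
$\max(\|x\|, \|\delta_1x\|, \ldots, \|\delta_dx\|)$ and in every other dual
norm. The same is true of its self-adjoint part.
\end{coro}

\begin{proof}
Represent $M$ covariantly, so that $\delta_j = i[D_j,\cdot\,]$, and let $M$ act
diagonally with $D = D_1 \oplus \cdots \oplus D_d$. Then $Z$ is the self-adjoint
part of $\bigcap_j {\rm dom}(\delta_j)$. Put $\Gamma(x) = \sum_j \delta_j(x)^2$.
Condition (i) holds because $\|a\delta_j(x)a\|^2 \leq \|a\delta_j(x)^2a\|$.

Let $(\rho_k)$ be smooth, compactly supported probability densities for left
Haar measure whose supports shrink to the identity, and put
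$P_kx = \int \rho_k(g)\alpha_g(x)\,dg$. These maps take $M_{sa}$ into $Z$.
Writing $g = \exp(t_1X_1) \cdots \exp(t_dX_d)$ near the identity, we have
$\|\alpha_g(x) - x\| \leq L(x)\sum |t_j|$. This gives (iii). It also shows that
each $x \in Z$ is in the domain of the generator $\delta_X$ for every $X$ in the
Lie algebra. Pairing with the smooth vectors in $M_*$ shows that $\delta_X(x)$
is linear in $X$. By operator convexity of the square,
$$\Gamma(P_kx) \leq \int \rho_k(g)\,
\alpha_g\Big(\sum_j \delta_{{\rm Ad}(g^{-1})X_j}(x)^2\Big)\,dg.$$
The inner sum is at most $\|{\rm Ad}(g^{-1})\|^2\Gamma(x)$, where the basis is
taken to be orthonormal, so (ii) holds. Finally, (iv) holds because
$\rho_k * \rho_j \to \rho_j$ in $C^1$ norm, with supports in a fixed compact set.
\end{proof}

The freedom to renorm is useful here. It covers Rieffel's seminorm
$\sup_{|X| \leq 1}\|\delta_X(x)\|$ and the seminorm
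$\|\sum \delta_j(x) \otimes \gamma_j\|$ given by the Dirac operator, where the
$\gamma_j$ are Clifford matrices \cite{R}. For the quantum tori, and for all
ergodic actions of compact connected Lie groups, Theorem \ref{main} applies to
the corresponding $\Lip_0$ spaces as well.

Markov semigroups are a second source of examples. Here $\Gamma$ is the carr\'e
du champ, and the inequality below is the Bakry-\'Emery form of a lower bound on
Ricci curvature; see \cite{AK, JM, WZ}.

\begin{coro}
Let $(M,H,D)$ be a compact triple and let $\Gamma$ be a quadratic map satisfying
(i). Suppose $(T_t)$ is an ultraweakly continuous semigroup of normal unital
positive maps on $M$, and that for some $c \in \Rb$ we have
$T_t(M_{sa}) \subseteq \Lip(D)$ and
$\Gamma \circ T_t \leq e^{ct}\,T_t \circ \Gamma$ for all $t > 0$. Then $\Lip(D)$
and $\Lip_0(D)$ have strongly unique preduals in every dual norm.
\end{coro}

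\begin{proof}
Take $P_k = T_{1/k}$. For $x \in Z$ the sequence $(P_kx)$ is bounded in $Z$ and
tends to $x$ ultraweakly. By compactness it does so in norm, and since the $P_k$
are contractions the convergence is uniform on $[Z]_1$. This is (iii).
Condition (iv) follows, because $P_kP_jx - P_jx = P_j(P_kx - x)$.
\end{proof}

\section{${\rm Lip}$ spaces}

For the norm $\|\cdot\|_L$ itself, part of the argument of Sakai and Weaver
works for every triple. It shows that a nonstandard predual can only come from
representing the same C*-algebra in a different way. Let $A$ be the norm closure
of $\Lip(D) + i\Lip(D)$ in $M$.

\begin{theo}\label{rep}
Let $(M,H,D)$ be a triple and let $W$ be a predual of $Z = \Lip(D)$. Then there
is a faithful representation of $A$ whose ultraweak topology agrees on $[Z]_1$
with the topology induced by $W$. If the triple is compact, or if there are maps
$P_k$ as in Definition \ref{reg} which just satisfy (iii), then $W = Z_*$.
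\end{theo}

\begin{proof}
As in \cite{W2}, the positive part of $[Z]_1$ equals $[Z]_1 \cap ([Z]_1 + 1)$,
so by the Krein-Smulian theorem the positive cone is $W$-closed. Hence the set
$W^+$ of positive functionals in $W$ determines the order of $Z$, and its span
is dense in $W$. Each $\phi \in W^+$ satisfies $|\phi(x)| \leq \phi(1)\|x\|$ and
extends to a positive functional on $A$.

If the triple is compact, then the operator norm and ultraweak topologies agree
on $[Z]_1$, so each such $\phi$ lies in $Z_*$. If (iii) holds, then
$\phi \circ P_k \to \phi$ in $Z^*$, and $\phi \in Z_*$ by Lemma \ref{normal}.
This proves the second assertion.

In general, $\phi(\pi_Wu) = \phi(\iota u)$ for all $u \in Z^{**}$ and
$\phi \in W^+$. So $E(\iota u) = \pi_Wu$ is a well-defined positive unital map
from $\iota(Z^{**}) \subseteq A^{**}$ onto $Z$ which fixes $Z$. The elements of
$\iota(Z^{**})$ are the weak* limits of $\|\cdot\|_L$-bounded nets in $Z$, so
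their complex span is a $*$-algebra. Thus $E$ extends to a positive unital
projection of a C*-algebra onto $A$. By Tomiyama's theorem
\cite[Theorem III.3.4]{Tak}, it is an $A$-bimodule map. For $\phi \in W^+$,
$a \in Z + iZ$, and $u \in W^\perp$ we therefore have
$$\phi(a^*\iota(u)a) = \phi(E(a^*\iota(u)a)) = \phi(a^*\pi_W(u)a) = 0.$$
So the functional $\phi(a^* \cdot a)$ belongs to $W$.

Let $\sigma$ be the direct sum of the GNS representations of the elements of
$W^+$. We have just shown that $\sigma$ is continuous from the $W$-compact set
$[Z]_1$ into the ultraweak topology. It is an order embedding on $Z$, so it is
isometric on $Z$ and faithful on $A$. Hence it is a homeomorphism on $[Z]_1$.
\end{proof}

Now we show that a different representation really can give a different predual.
Let $\Ac$ be a Boolean algebra of projections in a commutative C*-algebra, with
symmetric difference $\sd$. A {\it star} in $\Ac$ consists of elements
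$x, b_1, \ldots, b_m \in \Ac$ and positive rationals $w_1, \ldots, w_m$ such
that $\sum w_jb_j \leq 1$. For $f: \Ac \to \Rb$ define
$$L_\Ac(f) = \sup\Big(\sum_j w_j|f(x \sd b_j) - f(x)|^2\Big)^{1/2},$$
with the supremum taken over all stars. For Boolean functions on a finite cube,
$L_\Ac(f)^2$ is known in complexity theory as fractional block sensitivity
\cite{Tal}. Stars with $m = 1$ show that $|f(x) - f(y)| \leq L_\Ac(f)$.

Let $K$ be an infinite, totally disconnected compact Hausdorff space and let
$\Cc(K) \subseteq C(K)$ be its algebra of clopen sets. For each star in $\Cc(K)$,
represent $f \in l^\infty(\Cc(K))$ on $\Cb^{m+1}$ by
$${\rm diag}(f(x), f(x \sd b_1), \ldots, f(x \sd b_m)),$$
and take the self-adjoint matrix whose $(0,j)$ and $(j,0)$ entries are
$\sqrt{w_j}$ for $1 \leq j \leq m$ and whose other entries are zero. Let $D_K$
be the direct sum of these matrices. Its seminorm $L$ is exactly $L_{\Cc(K)}$.

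For $t \in K$, the function $x \mapsto x(t)$ lies in $[\Lip(D_K)]_1$. These
functions separate the points of $\Cc(K)$, so we have a triple, and it has
finite diameter. They also show that distinct point evaluations on $\Lip(D_K)$
are at distance at least $1$. The point evaluations span a dense subspace of the
standard predual. So the standard preduals of $\Lip(D_K)$ and $\Lip_0(D_K)$ both
have density character $|\Cc(K)|$.

Let $\Pc$ be the Boolean algebra of all projections in $C(K)^{**}$. Give it the
topology defined by the pseudometrics $\mu(x \sd y)$, where $\mu$ ranges over
the normal states of $C(K)^{**}$, that is, the Radon probability measures on
$K$. The Boolean operations are continuous, and $\Cc(K)$ is dense in $\Pc$ by
regularity of the measures.

\begin{lemma}\label{extend}
Every $f \in \Lip(D_K)$ has a unique continuous extension $\tilde{f}$ to $\Pc$,
and $L_\Pc(\tilde{f}) = L_{\Cc(K)}(f)$.
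\end{lemma}

\begin{proof}
Assume $L_{\Cc(K)}(f) \leq 1$. We first show that for each $x \in \Cc(K)$ there
is a probability measure $\mu_x$ with
\begin{equation}\label{cert}
|f(y) - f(x)|^2 \leq \mu_x(x \sd y) \qquad \mbox{for all } y \in \Cc(K).
\end{equation}
Put $c(b) = |f(x \sd b) - f(x)|^2$. By homogeneity and approximation,
$\sum w_jc(b_j) \leq \max_K \sum w_jb_j$ for all finite families of clopen sets
$b_j$ and real numbers $w_j \geq 0$. For real $u \in C(K)$ let
$$p(u) = \inf\Big\{\max_K\Big(u + \sum w_jb_j\Big) - \sum w_jc(b_j)\Big\},$$
the infimum being over all such families. Then $p$ is sublinear,
$\min u \leq p(u) \leq \max u$, and $p(-b) \leq -c(b)$. Any linear functional
dominated by $p$ will serve as $\mu_x$.

Next we show that $f$ has a limit at each $z \in \Pc$. Suppose not. Then for
some $a \in \Rb$ and $\epsilon > 0$ we can inductively choose $x_n \in \Cc(K)$,
$n \geq 1$, such that
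$$(-1)^n(f(x_n) - a) > \epsilon \qquad{\rm and}\qquad
\mu_{x_j}(x_n \sd z) \leq 2^{-n}\epsilon^2 \quad \mbox{for all } j < n.$$
Fix an odd $m$. For even $n < m$ put
$$b_n = (x_n \sd x_m) \setminus \bigvee_{n < k < m}(x_k \sd x_m).$$
These clopen sets are disjoint. The symmetric difference of $x_m \sd b_n$ and
$x_n$ lies under $\bigvee_{n < k \leq m}(x_k \sd z)$, whose $\mu_{x_n}$-measure
is at most $\epsilon^2$. By (\ref{cert}),
$$f(x_m \sd b_n) \geq f(x_n) - \epsilon > a > f(x_m) + \epsilon.$$
The star formed by $x_m$ and the $b_n$, with all weights $1$, now gives
$\frac{m-1}{2}\epsilon^2 \leq 1$. This is false for large $m$. So the limits
exist, and they define a continuous extension $\tilde{f}$.

Finally, take a star in $\Pc$. Approximate $x$, and each atom of the finite
Boolean algebra generated by $b_1, \ldots, b_m$, by clopen sets. Since the
Boolean operations are continuous, we can arrange that the approximants of the
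atoms partition $K$. Replacing each $b_j$ by the corresponding union preserves
the inequality $\sum w_jb_j \leq 1$. So every star in $\Pc$ is a limit of stars
in $\Cc(K)$ with the same weights, and $L_\Pc(\tilde{f}) \leq 1$. The reverse
inequality between the two seminorms is trivial.
\end{proof}

Inequality (\ref{cert}) is the duality between fractional block sensitivity and
fractional certificates, and the second step is modeled on the decision tree
argument of \cite{BBCMW}. The idea of passing through the bidual comes from the
theory of polynomials and holomorphic functions on Banach spaces with isometric
duals \cite{ADGM, LZ}.

\begin{theo}\label{boolean}
There is a finitely summable spectral triple of finite diameter, with
$M = l^\infty$, such that each of $\Lip(D)$ and $\Lip_0(D)$ has both a separable
predual and a nonseparable predual.
\end{theo}

\begin{proof}
Lemma \ref{extend} identifies $\Lip(D_K)$ with the space of continuous functions
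on $\Pc$ for which $L_\Pc$ is finite. The identification preserves the sup norm,
the seminorm, and the constants. So up to isometry, $\Lip(D_K)$ and
$\Lip_0(D_K)$ depend only on the von Neumann algebra $C(K)^{**}$.

Let $K$ be the Cantor set. Let $K'$ be the disjoint union of $K$ and the
one-point compactification of a discrete set of cardinality
$\mathfrak{c} = 2^{\aleph_0}$. Every Radon measure on that compactification is
atomic, so $C(K')^{**} \cong C(K)^{**} \oplus l^\infty(\mathfrak{c})$. The atomic
part of $C(K)^{**}$ is already $l^\infty(\mathfrak{c})$, and hence
$C(K')^{**} \cong C(K)^{**}$. Thus $K$ and $K'$ give isometric $\Lip$ spaces and
isometric $\Lip_0$ spaces.

Since $|\Cc(K)| = \aleph_0$ and $|\Cc(K')| = \mathfrak{c}$, the standard
preduals are separable for $K$ and nonseparable for $K'$. There are only
countably many stars in $\Cc(K)$, so $D_K$ can be made finitely summable as in
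Section 1.
\end{proof}

\section{${\rm Lip}_0$ spaces}

By Theorem \ref{rep}, the $\Lip$ space of a compact triple always has a strongly
unique predual. We now show that this does not pass to $\Lip_0$. In the example,
the Lipschitz elements are just the ordinary Lipschitz functions on a compact
metric space.

Let $Q = \prod_{n \geq 1}[0,2^{-n}]$ with the sup metric, and let $\nu$ be the
product of the normalized Lebesgue measures. Write $\ell(f)$ for the Lipschitz
number of a function on $Q$, and put $|\nabla f| = \sum_n |\partial_nf|$. Let
$E_N$ be the conditional expectation onto the first $N$ coordinates. For
Lipschitz $f$ we have $\ell(f) = \|\,|\nabla f|\,\|_\infty$, as one sees by
applying the finite-dimensional version of this identity to $E_Nf$.

Let $X$ consist of $Q$ and one isolated point. We identify $\Lip(X)/\Rb 1$ with
$\Lip(Q)$ by taking the representatives which vanish at that point. Let
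$e \in \Lip(Q)$ be the function which is constantly $1$ on $Q$.

\begin{lemma}\label{ball}
There is a compact triple on a separable Hilbert space, with
$M = L^\infty(Q,\nu) \oplus \Cb$, such that $\Lip(D) = \Lip(X)$ as sets and the
unit ball of $\Lip_0(D)$ is
$$B = \{f \in \Lip(Q): \ell(f) \leq 1/4,\ J(f) \leq 1\}, \qquad
J(f) = \int \frac{f^2}{1 - |\nabla f|}\,d\nu.$$
Moreover, the unitary $S = 1 \oplus (-1) \in M$ satisfies
$S\delta(e)S = -\delta(e)$ and $\|S\delta(f)S - \delta(f)\| \leq 2\|f\|_\infty$
for all $f \in \Lip(Q)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the compact group $\prod_n \Rb/2^{1-n}\Zb$. As a probability
space we identify it with $Q \times \{\pm 1\}^\Nb$ by
$(x,s) \mapsto (s_nx_n)$. Let $D_0$ be the self-adjoint generator on
$L^2(\Omega)$ of translation in the direction $(1,1,\ldots)$.

A real $f \in L^\infty(Q)$ is Lipschitz for $D_0$ if and only if it has a
Lipschitz version on $Q$. In that case $i[D_0,f]$ is multiplication by
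$$f'(x,s) = \sum_n s_n\partial_nf(x),$$
which has norm $\ell(f)$. If $f$ depends on $N$ coordinates, this is seen by
differentiating on each of the $2^N$ cells where $s_1, \ldots, s_N$ are fixed.
The general case follows on letting $N \to \infty$, since the conditional
expectation onto the first $N$ coordinates of $\Omega$ commutes with
translations.

Consider the functions $\eta \geq 0$ on $\Omega$ with $\int \eta(x,s)^2\,ds = 1$
for almost every $x$. For each of them define, on $L^2(\Omega) \oplus \Cb$,
$$D_\eta = \begin{pmatrix} D_0 & \eta \\ \eta^* & 0 \end{pmatrix},
\qquad \mbox{so that} \qquad
i[D_\eta, f \oplus 0] =
\begin{pmatrix} f' & -if\eta \\ i(f\eta)^* & 0 \end{pmatrix}.$$
Let $D$ be the direct sum of $4D_0$ and the $D_\eta$, for a countable
$L^2$-dense set of such $\eta$. The assertions about $S$ are clear from the
second matrix.

The summand $4D_0$ imposes the condition $\ell(f) \leq 1/4$. Given this, taking
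Schur complements shows that the second matrix has norm at most $1$ if and only
if $\int f^2\eta^2(1 \pm f')^{-1} \leq 1$ for both signs. These integrals are at
most $J(f)$. To approach $J(f)$, let $\eta$ be $2^{N/2}$ times the indicator of
the set where $s_n$ is the sign of $\partial_nf(x)$ for all $n \leq N$ (counting
zero as positive), and let $N \to \infty$. So the unit ball is $B$. The
corresponding norm is equivalent to $\max(\|f\|_\infty, \ell(f))$, and
compactness follows from the Arzel\`a-Ascoli theorem.
\end{proof}

Write $Y = \Lip_0(D)$ for this triple and let $W_0$ be its standard predual. On
bounded sets the weak* topology is that of uniform convergence. Averaging
partial derivatives over a Hilbert cube, as in \cite{GK}, define
$$\phi(f) = \sum_n \int \partial_nf\,d\nu.$$
Then $|\phi(f)| \leq \ell(f)$ and $\phi(e) = 0$. The coordinate functions are
bounded in $Y$ and tend to zero uniformly, while $\phi$ equals $1$ on each of
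them. So $\phi \notin W_0$. For $\kappa \in \Rb$ define
$$T_\kappa f = f + \kappa\phi(f)e \qquad{\rm and}\qquad
W_\kappa = T_\kappa^*W_0.$$
The operator $T_\kappa$ is invertible, with inverse $T_{-\kappa}$.

\begin{lemma}\label{family}
For $0 \leq \kappa \leq 1/20$, the space $W_\kappa$ is a predual of $Y$.
\end{lemma}

\begin{proof}
It is enough to show that $T_\kappa B$ is weak* closed, for then $T_\kappa$ is an
isometry of $Y$ onto a renorming of $Y$ with predual $W_0$. Let $f_j \in B$ and
suppose $T_\kappa f_j$ converges uniformly. After passing to a subsequence we
may assume that
$$f_j \to f \in B \mbox{ uniformly}, \qquad \phi(f_j) \to \phi(f) + c, \qquad
|\nabla f_j| \to G \mbox{ weak* in } L^\infty(\nu).$$
Then $T_\kappa f_j \to T_\kappa(f + \kappa ce)$. So we must show that
$J(f + \kappa ce) \leq 1$.

Integration by parts shows that $\partial_nf_j \to \partial_nf$ weak* for each
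$n$. Hence $|\nabla f| \leq G \leq 1/4$. For every $N$,
$$\int |\nabla f_j| \geq \sum_{n \leq N}\int |\partial_nf_j| +
\Big|\phi(f_j) - \sum_{n \leq N}\int \partial_nf_j\Big|.$$
Letting $j \to \infty$ and then $N \to \infty$ gives
$\int (G - |\nabla f|) \geq |c|$. In particular $|c| \leq 1/4$. By convexity of
$t \mapsto (1-t)^{-1}$,
$$1 \geq J(f_j) \geq \int f_j^2\left(\frac{1}{1 - |\nabla f|} +
\frac{|\nabla f_j| - |\nabla f|}{(1 - |\nabla f|)^2}\right)d\nu,$$
and in the limit this yields
\begin{equation}\label{slack}
J(f) \leq 1 - |c|\min f^2.
\end{equation}

If $\|f\|_\infty \leq 1/2$ then
$J(f + \kappa ce) \leq \frac{4}{3}(\frac{3}{4})^2 < 1$. Otherwise $|f| \geq 3/8$
everywhere, because $\ell(f) \leq 1/4$ and $Q$ has diameter $1/2$. In that case
(\ref{slack}) and the triangle inequality in $L^2((1 - |\nabla f|)^{-1}\nu)$ give
$$J(f + \kappa ce)^{1/2} \leq J(f)^{1/2} + \frac{2}{\sqrt{3}}\kappa|c|
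\leq 1 - \frac{9}{128}|c| + \frac{2}{\sqrt{3}}\kappa|c| \leq 1,$$
as required.
\end{proof}

This already disproves strong uniqueness. To tell the $W_\kappa$ apart as Banach
spaces we measure the asymmetry of the norm at $e$. This is the only place where
Theorem \ref{acv} is used.

\begin{lemma}\label{noniso}
The spaces $W_\kappa$, $0 \leq \kappa \leq 1/20$, are pairwise nonisometric.
\end{lemma}

\begin{proof}
If $\ell(f) \leq 1/4$ and $f$ vanishes at some point of $Q$, then $f \in B$. So
the quotient norm on $Y/\Rb e$ is $4\ell$, and $Y/\Rb e$ is isometric to
$\Lip_0(Q)$. For any predual $W$ of $Y$, the space $W \cap e^\perp$ is a predual
of $Y/\Rb e$. By Theorem \ref{acv} it equals $F = W_0 \cap e^\perp$. Now $F$ has
codimension one in each predual, and $W_\kappa \neq W_0$ for $\kappa \neq 0$
because $\phi \notin W_0$. So $F$ is the intersection of all the preduals of
$Y$. Its annihilator in $Y$ is $\Rb e$. It follows that every surjective linear
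isometry of $Y$ takes $e$ to $\pm e$.

Note that $\|e\| = 1$. For $u \in Y^{**}$ let
$$d(u) = \lim_{t \to 0^+}\frac{\|e + tu\| - 1}{t},$$
so that $d(u + re) = d(u) + r$ for $r \in \Rb$. If $W$ is a predual then
$d \geq 0$ on $W^\perp$. So there is a least $a(W) \in [0,1]$ such that
$$|d(u) - d(-u)| \leq a(W)\,(d(u) + d(-u)) \qquad
\mbox{for all } u \in W^\perp.$$
The adjoint of an isometry from one predual $W$ onto another $W'$ is a
surjective isometry $U$ of $Y$ with $U^{**}(W'^\perp) = W^\perp$. Since
$Ue = \pm e$, we get $a(W) = a(W')$.

By Lemma \ref{ball}, the map $f \mapsto S\delta(f)S - \delta(f)$ is weak* to
norm continuous on $B$. So its second adjoint vanishes on $W_0^\perp$. Thus
conjugation by $S$ fixes $\delta(\xi)$ for each $\xi \in W_0^\perp$, while it
changes the sign of $\delta(e)$. Since $\delta$ is isometric on $Y^{**}$, it
follows that $\|e + \xi\| = \|e - \xi\|$. Hence $d(\xi) = d(-\xi)$ on
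$W_0^\perp$.

The elements of $W_\kappa^\perp$ are those of the form
$u = \xi - \kappa\xi(\phi)e$ with $\xi \in W_0^\perp$, and for these
$d(\pm u) = d(\xi) \mp \kappa\xi(\phi)$. So $a(W_\kappa)$ is the least $a \geq 0$
such that $\kappa|\xi(\phi)| \leq a\,d(\xi)$ on $W_0^\perp$. This shows that
$a(W_\kappa) = 20\kappa\,a(W_{1/20})$. Finally, $a(W_{1/20}) > 0$ because
$\phi \notin W_0$.
\end{proof}

\begin{theo}\label{cube}
There is a compact, finitely summable spectral triple such that $\Lip_0(D)$ has
continuum many pairwise nonisometric preduals.
\end{theo}

\begin{proof}
By Lemmas \ref{family} and \ref{noniso}, we only need to realize the seminorm
$L$ of Lemma \ref{ball} by a countable direct sum of finite-dimensional triples.
These will be triples over $l^\infty(X_0)$, where $X_0$ is a countable dense
subset of $X$.

For $h = 1, \frac{1}{2}, \frac{1}{3}, \ldots$ let $D_h = h^{-1}\sin(hD)$. If
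$f \in \Lip(X)$ then $\|[D_h,f]\| \leq L(f)$, and $i[D_h,f] \to \delta(f)$ in
the weak operator topology. Choose a Borel map $r_h: X \to X_0$ with finite
range which fixes the isolated point, preserves $Q$, and moves points by at most
$h^2$. Then
$$\|[D_h, f \circ r_h] - [D_h,f]\| \leq 2hL(f).$$
For fixed $h$ the operators $f \circ r_h$ lie in a finite-dimensional
$*$-algebra. So there is a sequence of finite rank projections $p_{h,m}$ which
commute with them and increase to $1$. On the range of $p_{h,m}$, represent $f$
by $f \circ r_h$ and use the operator $(1 + 2h)^{-1}p_{h,m}D_hp_{h,m}$. For every
$f \in \Lip(X)$, the supremum of the resulting seminorms is $L(f)$.

To these add the two-point triples for all pairs in $X_0 \cap Q$. They force the
Lipschitz elements of the direct sum to extend to Lipschitz functions on $X$.
They do not change the supremum, since $\ell \leq L$. Adding scalars to the
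summands as in Section 1 completes the proof.
\end{proof}

These results leave one natural family undecided. Connes \cite{C} associated a
spectral triple to a proper length function on a discrete group. When that
triple is compact, Theorem \ref{rep} shows that its $\Lip$ space has a strongly
unique predual. I do not know whether the same is always true of its $\Lip_0$
space.

\end{document}
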